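\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\L{\mathcal{L}}
\def\wh{\widehat}
\DeclareMathOperator{\tr}{tr}

\title{ATLAS: A one-step approach to the large time error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A reduced model of a stochastic system is often learned from short
trajectories and then run for very long times. For their ATLAS simulator,
which learns a diffusion on an unknown manifold at a spatial scale $\delta$,
Crosskey and Maggioni bound the $L^1$ error in the stationary distribution by
$O(\delta\ln(1/\delta))$, given $O(\delta^{-4})$ short paths per chart. We
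give a simpler proof of this theorem. It applies It\^o's formula to a single
stationary step of the simulator, and needs no Poisson equation, no ergodic or
martingale limit theorem, and no intermediate processes. It covers Lipschitz
coefficients and any fixed number $m\ge d$ of landmarks per chart, where $d$ is
the dimension of the manifold. Examples explain two corrections to the printed
statement, which concern the time step and how small $\delta$ must be.
\end{abstract}

\section{Introduction}

Many stochastic systems with a large number of variables move along a manifold
of small dimension. Their long trajectories are expensive, while short ones
can be produced in parallel. It is natural to fit a local model to each burst
of short trajectories and to join these models into a fast simulator. Such a
simulator makes a small error at every step. Why do the errors not add up? How
far is its equilibrium from the true one?

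Crosskey and Maggioni \cite{CM} introduced a simulator of this kind, the ATLAS,
and answered these questions in their Theorem 4.1. (Our references are to the
arXiv version.) Their proof follows the \emph{Poisson equation} method of
Mattingly, Stuart and Tretyakov \cite{MST}. It constructs the stationary
distribution as a weak limit of those of randomized chains, passes to the
limit along a trajectory using a martingale argument and Birkhoff's theorem
for an enlarged chain, and compares four generators in turn. The method has
since been developed for slow-fast systems \cite{YYM} and for nonlinear charts
\cite{HY}, but we know of no other proof of the theorem.

We borrow two devices from \emph{Stein's method} in the generator form of
Barbour \cite{Barbour} and G\"otze \cite{Gotze}. One is to use stationarity
over a single step, as is customary in steady-state diffusion approximation
\cite{Braverman,Bonis}. The other, which goes back to \cite{Gotze}, is to cut
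the time integral of the semigroup off near zero, at the price of a logarithm.
Smoothing by the semigroup also underlies the total variation bounds for the
Euler scheme with smooth coefficients in \cite{BT,PP}. From \cite{CM} we keep
the concentration argument for the coefficients, the observation that changing
charts costs only $O(\delta^3)$, and the use of a Gaussian tail bound for the
wall. No result of \cite{CM} is assumed.

Section \ref{s:main} outlines the argument and section \ref{s:alg} defines the
algorithm. The theorem and its proof occupy section \ref{s:theory}. Section
\ref{s:ex} contains the examples, and section \ref{s:disc} compares the two
proofs.

\section{Construction and Main Results}\label{s:main}

Throughout, $\M\subset\R^D$ is a smooth compact connected manifold of
dimension $d\ge1$ without boundary, and $Y_t$ is a diffusion on $\M$, written
as an It\^o equation in $\R^D$:
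\begin{equation}\label{e:sde}
 dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dB_t,\qquad a:=\sigma\sigma^T .
\end{equation}
Since $Y_t$ stays on $\M$, the columns of $\sigma$ are tangent to $\M$. We
write $\L$ for the generator, $P_t$ for the semigroup and $q$ for the
stationary density. Distances are Euclidean, as in the proof in \cite{CM}. The
ATLAS covers $\M$ by charts of size $\delta$ and runs a constant coefficient
SDE in each. Let $\nu$ denote its equilibrium, mapped back to $\M$.

\subsection{Main Ideas and Steps}

The operator $P_1$ strictly contracts the $L^1$ distance between probability
densities and fixes $q$. So it is enough to show that $\nu(P_1f-f)$ is small
when $|f|\le1$. We split $[0,1]$ at a very small time $s$.
\begin{itemize}
\item[(i)] {\bf times after $s$}: we have $P_1f-P_sf=\L\psi$ with
$\psi=\int_s^1P_tf\,dt$. A stationary step of the ATLAS does not change the
mean of $\psi$, so It\^o's formula shows that $\nu(\L\psi)$ is small.
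\item[(ii)] {\bf times before $s$}: up to a negligible mass, $\nu$ is a
mixture of Gaussians much wider than $\sqrt s$, and $P_s$ hardly changes them.
\item[(iii)] {\bf poor charts}: random landmarks make a few charts inaccurate.
Only the $\nu$-average of the chart errors matters, and replacing it by the
$q$-average costs a small multiple of $\|\nu-q\|_{L^1}$, which can be absorbed.
\end{itemize}

\subsection{Theoretical guarantees}

These steps give Theorem \ref{t:main}. In brief, if $\delta$ is small and
$(1+\tau^2)/\delta^4$ paths are run in each chart, then
$\|q-\nu\|_{L^1}\le c\,\delta\ln(1/\delta)$ with probability at least
$1-2e^{-\tau^2}$, and $c$ does not depend on $\tau$.

\section{ATLAS Algorithm}\label{s:alg}

We recall the algorithm of \cite{CM}, identifying each chart with a subspace
of $\R^D$. Its parameters are:
\begin{itemize}
\item[$\cdot$] $\delta$: the spatial scale. We abbreviate $\ell=\ln(1/\delta)$.
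\item[$\cdot$] $t_0=\delta^2$: the duration of the short paths, all of which
are independent.
\item[$\cdot$] $m\ge d$: the number of landmark paths per net point.
\item[$\cdot$] $p$: the number of paths per net point used to estimate the
coefficients.
\item[$\cdot$] $h=\Delta t=\kappa\delta^2/\ell$: the time step, where
$\kappa>0$ is a constant.
\end{itemize}

\subsection{Net construction}
Take points $\{y_k\}_{k\in\Gamma}$ of $\M$, at mutual distance at least
$\delta$, whose closed $\delta$-balls cover $\M$. Write $j\sim k$ if
$|y_j-y_k|\le2\delta$. In particular $k\sim k$. This graph is connected
because $\M$ is.

\subsection{Learning Phase}
The landmark set $A_k$ consists of $y_k$ and the endpoints of $m$ paths started
at $y_k$. For Euclidean distances, the landmark multidimensional scaling of
\cite{CM} is principal component analysis: one fits an affine $d$-plane to
$L_k=\bigcup_{j\sim k}A_j$ by least squares. If $V_k$ is the subspace parallel
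to this plane and $Q_k$ is the orthogonal projection onto $V_k$, the chart map
is
\[
 \Phi_k(y)=Q_k(y-y_k).
\]
For distinct $i\sim j$, the switching map $S_{i,j}:V_i\to V_j$ is an affine map
minimizing $\sum_{y\in A_i\cup A_j}|S_{i,j}\Phi_i(y)-\Phi_j(y)|^2$. The map
$S_{i,i}$ is the identity. Finally, $p$ further paths are run from $y_k$. The
images of their endpoints under $\Phi_k$ have empirical mean $t_0\bar b_k$ and
empirical covariance $t_0\bar a_k$, and this defines $\bar b_k$ and $\bar a_k$.

\subsection{The learned simulator}
A state is a pair $(x,i)$ with $x\in V_i$ and $|x|<2\delta$. From $Z_0=(x,i)$
the simulator selects the $j\sim i$ that minimizes $|x-\Phi_i(y_j)|$, with a
fixed rule for ties, and moves to
\begin{equation}\label{e:step}
 Z_1=(W(X_h),j),\qquad\text{where}\quad
 X_t=S_{i,j}(x)+\bar b_jt+\bar a_j^{1/2}B_t
\end{equation}
and $B_t$ is a fresh Brownian motion in $V_j$. The wall function $W$ is the
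identity for $|x|\le3\delta/2$, and equals
$\frac{x}{|x|}\big(2\delta-\frac\delta2e^{3-2|x|/\delta}\big)$ otherwise. It is
a diffeomorphism onto the open ball of radius $2\delta$, and $|W(x)|\le|x|$.

\section{Theoretical Results and Guarantees}\label{s:theory}

\subsection{Theorem Statement}

Let $Z_0$ have the stationary distribution $\mu$ of the chain \eqref{e:step}.
Let $\wh q$ be the law of $(W(X_U),j)$, where $U$ is an independent uniform time
in $[0,h]$. Put $G(x,i)=\Phi_i^{-1}(x)$, where $\Phi_i^{-1}$ is the local
inverse of $\Phi_i|_\M$ near $y_i$. We identify measures with their densities.

\begin{theorem}\label{t:main}
Suppose that $b,\sigma$ are Lipschitz and that $v^Ta(y)v\ge\lambda|v|^2$ for
some $\lambda>0$, all $y\in\M$ and all $v\in T_y\M$. Fix $m\ge d$ and
$0<\kappa\le\kappa_0/\max\tr a$, where $\kappa_0>0$ is an absolute constant.
There is a constant $c_2$ such that, for every $\tau>0$, all small enough
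$\delta$ and all $p\ge(1+\tau^2)/\delta^4$, the following holds with probability
at least $1-2e^{-\tau^2}$: the map $G$ is well defined, $\mu$ exists and is
unique, and
\begin{equation}\label{e:main}
 \|q-G_*\wh q\|_{L^1(\M)}\le c_2\,\delta\ln(1/\delta).
\end{equation}
More precisely, for $\delta\le\delta_0$ the landmarks are good (Definition
\ref{d:good}) with probability at least $1-c_3\delta^{1/4}$. Given any good
landmarks, the conclusion holds with probability at least $1-e^{-\tau^2}$. The
constants $\delta_0,c_2,c_3$ depend only on $\M,b,\sigma,m,\kappa$.
\end{theorem}

This is Theorem 4.1 of \cite{CM}, with $c_1=1+\tau^2$ and with two points made
precise.
\begin{itemize}
\item[(i)] The time step appears in \cite{CM} both as $t_0/\ell$ (section 4.2)
and as $\delta/\ell$. The theorem is false for the latter, by section
\ref{x:step}. The constant $\kappa$ is a choice of time unit. The proof of
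\cite[Lemma 4.6]{CM} needs it to be small too, since it relies on the
smallness of $\delta^{-2}\exp(-c\delta^2/\Delta t)$.
\item[(ii)] In the unconditional statement, the threshold for $\delta$ depends
on $\tau$. This cannot be avoided, because $G$ can fail to exist however large
$p$ is (section \ref{x:land}). If the left side of \eqref{e:main} is given its
maximal value $2$ when it is undefined, then the bound extends to all
$\delta\le1/2$ with a constant depending on $\tau$. The final constant in the
proof in \cite{CM} also depends on $\tau$.
\end{itemize}

\subsection{Preliminaries for Proofs}

From now on $\delta\le\delta_0$. The constants $C$, and the bounds implicit in
$O(\cdot)$ and in $o(\cdot)$ as $\delta\to0$, depend only on
$\M,b,\sigma,m,\kappa$. We write $\|\cdot\|$ for the operator norm and
$\|\cdot\|_r$ for the $L^r$ norm of a random vector. Random matrices are
regarded as vectors with the Frobenius norm.

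\paragraph{Geometry.}
Let $\Pi_k$ be the orthogonal projection onto $T_k=T_{y_k}\M$. Since $\M$ is
smooth and compact,
\begin{equation}\label{e:geom}
 |(I-\Pi_k)(y-y_k)|\le C|y-y_k|^2\quad(y\in\M),\qquad
 \|\Pi_j-\Pi_k\|\le C|y_j-y_k| .
\end{equation}
Comparing volumes shows that $|\Gamma|\le C\delta^{-d}$ and that a ball of radius
$8\delta$ contains at most $C$ net points. Suppose $\|Q_k-\Pi_k\|\le1/10$. By
the inverse function theorem, $\Phi_k^{-1}$ then exists on a ball of fixed
radius, is $\frac32$-Lipschitz, and has bounded second derivatives. For a
function $u$ on $\M$ put $u_k=u\circ\Phi_k^{-1}$. As $\Phi_k$ is affine,
\begin{equation}\label{e:gen}
 (\L u)_k(z)=Q_kb(y)\cdot\nabla u_k(z)
 +\tfrac12\tr\big(Q_ka(y)Q_k\nabla^2u_k(z)\big),\qquad y=\Phi_k^{-1}(z).
\end{equation}

\paragraph{The semigroup.}
We use two classical facts about uniformly elliptic operators with H\"older
coefficients (see \cite[Chapters 1--3]{Friedman}, and \cite{Azencott} for the
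setting of manifolds). First, for continuous $f$, the function $P_tf$ solves
$\partial_tP_tf=\L P_tf$ classically for $t>0$, tends uniformly to $f$ as
$t\to0$, and satisfies
\begin{equation}\label{e:smooth}
 \|P_tf\|_{C^1}\le Ct^{-1/2}\|f\|_\infty,\qquad
 \|P_tf\|_{C^2}\le Ct^{-1}\|f\|_\infty\qquad(0<t\le1).
\end{equation}
This is the interior Schauder estimate on a parabolic cylinder of size
$\sqrt t$. Second, $P_1$ has a density bounded above and below by positive
constants. Hence $q\le C$, and $P_1$ contracts the $L^1$ distance between
probability densities by a factor $\alpha<1$. From
$\|\nu-q\|_{L^1}\le\|\nu-\nu P_1\|_{L^1}+\alpha\|\nu-q\|_{L^1}$ we get, for
every probability density $\nu$,
\begin{equation}\label{e:contract}
 \|\nu-q\|_{L^1}\le C\sup\big\{|\nu(P_1f-f)|:\ f\text{ continuous},\ |f|\le1\big\}.
\end{equation}

\paragraph{Short paths.}
For $r\ge2$, stochastic integrals satisfy
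$\|\int_0^tF\,dB\|_r^2\le(r-1)\int_0^t\|F_s\|_r^2\,ds$ \cite{Zakai}. Thus a path
started at $y$ has $\|Y_t-y\|_r\le C\sqrt r\,\delta$ for $t\le t_0$. Suppose
$|y-y_j|\le4\delta$. Applying the inequality again, to
$F_s=\sigma(Y_s)-\sigma(y_j)$, gives
\begin{equation}\label{e:path}
 Y_{t_0}-y=\delta\gamma+\delta^2\zeta,\qquad
 \gamma:=\sigma(y_j)B_{t_0}/\delta\sim\mathcal N(0,a(y_j)),\qquad
 \|\zeta\|_r\le Cr .
\end{equation}
We also need Bernstein's inequality in Hilbert space
\cite[Theorem 3.3]{Pinelis}, in the following form. If $\|\xi\|_r\le Cr$ for all
$r\ge2$, then the mean $\bar\xi$ of $p$ independent copies of $\xi$ satisfies
\begin{equation}\label{e:bern}
 \P\big[\,|\bar\xi-\E\xi|>C'\sqrt{u/p}\,\big]\le2e^{-u}\qquad(0<u\le p),
\end{equation}
where $C'$ depends only on $C$.

\begin{definition}\label{d:good}
Let $\beta=\frac{4d+1}{4d+2}$, and let $C_0$ be a constant, fixed in Lemma
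\ref{l:land}. The landmarks are \emph{good} if there are numbers
$1\le H_j\le\delta^{-\beta}$ with $\delta^d\sum_jH_j\le C_0$ such that, for all
$i\sim j$ and all $y\in\M$ with $|y-y_i|\le3\delta$,
\begin{equation}\label{e:good}
 \|Q_j-\Pi_j\|\le C_0H_j\delta,\qquad
 |S_{i,j}\Phi_i(y)-\Phi_j(y)|\le C_0H_j\delta^3 .
\end{equation}
\end{definition}

Since $\beta<1$, these two errors are $o(1)$ and $o(\delta^2)$, uniformly in
$j$. In particular, for good landmarks $G$ is well defined and
$|G(x,i)-y_i|\le3\delta$.

\subsection{Proofs}

We state four lemmata, deduce the theorem, and then prove them. The first is
used in the proofs of the second and the fourth. Let
$e(x)=\max(|x|/\delta-1,0)$.

\begin{lemma}\label{l:net}
If $x\in T_k$ and $|x|\le2\delta$, then
$e\big(x-(y_j-y_k)\big)\le\frac34e(x)+C\delta$ for some $j\sim k$.
\end{lemma}

\begin{lemma}\label{l:land}
For a suitable $C_0$, the landmarks are good with probability at least
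$1-C\delta^{1/4}$.
\end{lemma}

\begin{lemma}\label{l:coef}
Given any landmarks, with probability at least $1-e^{-\tau^2}$ we have, for all
$k$,
\begin{equation}\label{e:coef}
 |\bar b_k-Q_kb(y_k)|\le C\delta\sqrt\ell,\qquad
 \|\bar a_k-Q_ka(y_k)Q_k\|\le C\delta .
\end{equation}
\end{lemma}

For good landmarks, \eqref{e:coef} implies that $\bar a_k\ge\lambda/2$ on $V_k$.

\begin{lemma}\label{l:chain}
If the landmarks are good and \eqref{e:coef} holds, the chain has a unique
stationary distribution $\mu$. For $Z_0\sim\mu$, the event
$E=\{\sup_{t\le h}|X_t|>1.4\,\delta\}$ has probability at most $C\delta^3$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemmata \ref{l:land} and \ref{l:coef}, it suffices to prove \eqref{e:main}
for fixed good landmarks and fixed coefficients satisfying \eqref{e:coef}. Take
one step \eqref{e:step} from $Z_0=(x,i)\sim\mu$, so that the selected chart $j$
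is random. The measure $\nu=G_*\wh q$ has a density, and
\[
 \nu(u)=\frac1h\int_0^h\E\,u_j(W(X_t))\,dt .
\]
Let $f$ be continuous with $|f|\le1$, and put $s=\delta^2h$.

\emph{Times after $s$.} Let $\psi=\int_s^1P_tf\,dt$. Then $\L\psi=P_1f-P_sf$,
and \eqref{e:smooth} gives $\|\psi\|_{C^1}\le C$ and $\|\psi\|_{C^2}\le C\ell$.
Let $\bar\L_j=\bar b_j\cdot\nabla+\frac12\tr(\bar a_j\nabla^2)$. By
\eqref{e:gen}, \eqref{e:coef} and the Lipschitz continuity of $a$ and $b$,
\begin{equation}\label{e:compare}
 |\bar\L_j\psi_j(z)-(\L\psi)_j(z)|
 \le C\delta\sqrt\ell\,\|\psi\|_{C^1}+C\delta\|\psi\|_{C^2}\le C\delta\ell
 \qquad(|z|\le2\delta).
\end{equation}
It\^o's formula at the time $\theta=h\wedge\inf\{t:|X_t|\ge3\delta/2\}$ gives
\[
 \E\,\psi_j(X_\theta)-\E\,\psi_j(X_0)=\E\int_0^\theta\bar\L_j\psi_j(X_t)\,dt .
\]
Outside the event $E$ we have $\theta=h$ and $W(X_t)=X_t$ for all $t\le h$.
Moreover $\psi$ and $\L\psi$ are bounded by $2$. By Lemma \ref{l:chain},
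\eqref{e:good} with $y=G(Z_0)$, and \eqref{e:compare}, the three expectations
are therefore, in order,
\[
 \E\,\psi(G(Z_1))+O(\delta^3),\qquad
 \E\,\psi(G(Z_0))+O(\delta^3\,\E H_j),\qquad
 h\,\nu(\L\psi)+O(h\delta\ell).
\]
Since $Z_0$ and $Z_1$ have the same law and $\delta^3/h=\delta\ell/\kappa$,
\begin{equation}\label{e:after}
 |\nu(P_1f-P_sf)|\le C\delta\ell\;\E H_j .
\end{equation}

\emph{Times before $s$.} Choose a smooth cutoff $0\le\chi\le1$, equal to $1$
for $|z|\le1.4\,\delta$ and to $0$ for $|z|\ge1.5\,\delta$, with
$|\nabla\chi|\le C/\delta$. Fix $0<t\le h$, and let $g$ be $\chi$ times the
Gaussian density of $X_t$ given $Z_0$. Since $\bar a_j\ge\lambda/2$ and
$t\le\delta^2$, we have $\int(g+|\nabla g|)\le Ct^{-1/2}$. The coefficients in
\eqref{e:gen} are Lipschitz, so one integration by parts gives
$|\int g\,(\L u)_j|\le Ct^{-1/2}\|u\|_{C^1}$ for $u\in C^2$. By \eqref{e:smooth},
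\[
 \Big|\int g\,(P_sf-f)_j\Big|\le Ct^{-1/2}\int_0^s\|P_rf\|_{C^1}\,dr
 \le C\sqrt{s/t}.
\]
The wall does not act on the support of $\chi$, and
$\E[1-\chi(X_t)]\le\P[E]$. Averaging over $Z_0$ and $t$ yields
\begin{equation}\label{e:before}
 |\nu(P_sf-f)|\le C\sqrt{s/h}+2\,\P[E]\le C\delta .
\end{equation}

\emph{Poor charts.} Let $H(y)=\max\{H_k:|y-y_k|\le3\delta\}$. Since $G$ maps
chart $j$ into the $3\delta$-ball about $y_j$, we have $\E H_j\le\nu(H)$. Also
$q(H)\le C\delta^d\sum_kH_k\le C$ and $H\le\delta^{-\beta}$. Now
\eqref{e:contract}, \eqref{e:after} and \eqref{e:before} give
\[
 \|\nu-q\|_{L^1}\le C\delta\ell\,\nu(H)
 \le C\delta\ell+C\delta^{1-\beta}\ell\,\|\nu-q\|_{L^1}.
\]
For small $\delta$ the last coefficient is at most $1/2$, and \eqref{e:main}
follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:net}]
This is a quantitative form of the argument for greedy routing in a Delaunay
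graph \cite{BM}. If $|x|\le\delta$, take $j=k$. Otherwise $x=(1+e)\delta u$ with
$|u|=1$ and $e=e(x)\le1$. The geodesic from $y_k$ in direction $u$ leaves the
closed $\delta$-ball about $y_k$ at a point $w=y_k+\delta u+O(\delta^2)$. Points
just beyond $w$ are covered by the other closed balls, so $|w-y_j|\le\delta$
for some $j\ne k$. Then $v=y_j-y_k$ satisfies $\delta\le|v|\le2\delta$, and so
$j\sim k$. Expanding $|w-y_j|^2\le|w-y_k|^2$ gives
$2\delta\,u\cdot v\ge|v|^2-C\delta^3$. Therefore
\[
 |x-v|^2\le(1+e)^2\delta^2-e|v|^2+C\delta^3
 \le(1+e+e^2)\delta^2+C\delta^3\le(1+\tfrac34e)^2\delta^2+C\delta^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:land}]
Fix $j$. At most $C$ landmark paths start within $4\delta$ of $y_j$. Expand
each as in \eqref{e:path}, and let $K=1+\max(|\gamma|+|\zeta|)$ over these
paths. Let $\Lambda\ge1$ be the least number such that
\begin{equation}\label{e:span}
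 |u|\le\Lambda\max_\gamma|u\cdot\gamma|
 \qquad\text{for all }u\in T_j\text{ and all }i\sim j,\ i\ne j,
\end{equation}
where the maximum is over the $2m$ paths that define $A_i\cup A_j$. We take
$H_j=\Lambda K^5$.

\emph{Size of $H_j$.} Each moment of $K$ is bounded. For $\Lambda$ we use the
usual bound by distances between columns (cf.\ \cite{RV}). The $2m$ vectors
$a(y_j)^{-1/2}\gamma\in T_j$ are the rows of a standard Gaussian $2m\times d$
matrix $N$. If $\rho_n$ is the distance from its $n$-th column to the span of
the others, then $|Nv|\ge\rho_n|v_n|$ for all $v$. So \eqref{e:span} holds for
this $i$ with the constant $C\max_n\rho_n^{-1}$. The variable $\rho_n^2$ is
chi-squared with $2m-d+1\ge d+1$ degrees of freedom. Hence each moment of
$\Lambda$ of order less than $d+1$ is bounded, and H\"older's inequality gives
$\E H_j^{d+1/2}\le C$. By Markov's inequality,
\[
 \P\big[\max_jH_j>\delta^{-\beta}\big]\le C\delta^{-d+\beta(d+1/2)}=C\delta^{1/4}.
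\]
The variables $H_j\wedge\delta^{-1}$ have bounded means and variances at most
$\delta^{-1/2}\E H_j^{3/2}\le C\delta^{-1/2}$. Two of them are independent when
their net points are more than $8\delta$ apart. So
$\delta^d\sum_j(H_j\wedge\delta^{-1})$ has bounded mean and variance at most
$C\delta^{d-1/2}$. By Chebyshev's inequality, the $H_j$ have the size required
in Definition \ref{d:good} outside an event of probability $C\delta^{1/4}$. We
now verify \eqref{e:good} outside this event.

\emph{Charts.} Let $i\sim j$, possibly with $i=j$. By \eqref{e:geom}, the at
most $C$ points of $L_i$ are within $CK^2\delta^2$ of the plane $y_i+T_i$. With
a larger $C$, the same is then true of the best fitting plane. Thus the vectors
$v_n=\Pi_i(y_n-y_i)$, $n\sim i$, satisfy $|(I-Q_i)v_n|\le CK^2\delta^2$. By
Lemma \ref{l:net}, each $x\in T_i$ of length $2\delta$ is within $1.8\,\delta$
of some $v_n$. So $\eta=\|(I-Q_i)\Pi_i\|$ satisfies
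$2\delta\eta\le CK^2\delta^2+1.8\,\delta\eta$. For projections of equal rank,
$\eta$ and $\|Q_i-\Pi_i\|$ both equal the sine of the largest principal angle.
Hence
\begin{equation}\label{e:angle}
 \|Q_i-\Pi_i\|\le CK^2\delta .
\end{equation}

\emph{Switching maps.} There is nothing to prove for $i=j$, so let $i\ne j$. We
have the identity
\[
 \Phi_j(y)=\Phi_j(y_i)+Q_j\Phi_i(y)+R(y),\qquad
 R(y)=(Q_j-Q_i)(I-Q_i)(y-y_i).
\]
By \eqref{e:geom} and \eqref{e:angle}, $|R(y)|\le CK^5\delta^3$ for $y\in\M$
with $|y-y_i|\le3K\delta$, and in particular on $A_i\cup A_j$. The switching
error is $F-R$, where $F=S_{i,j}\Phi_i-\Phi_j(y_i)-Q_j\Phi_i$. Among affine
functions of $\Phi_i$, this $F$ is a least squares fit to $R$ on $A_i\cup A_j$.
Comparing it with the zero function shows that $|F|\le CK^5\delta^3$ on that
set.

Let $F'=F'Q_i$ be the linear part of $F$. Subtracting the values of $F$ at the
two ends of any of the $2m$ paths gives
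$|F'\gamma|\le CK^5\delta^2+K\delta\|F'\|$. By \eqref{e:span}, \eqref{e:geom}
and \eqref{e:angle},
\[
 \|F'\|\le\|F'\Pi_j\|+\|F'\|\,\|Q_i-\Pi_j\|
 \le\Lambda\max_\gamma|F'\gamma|+CK^2\delta\|F'\|
 \le CH_j\delta^2+CH_j\delta\|F'\| .
\]
As $H_j\delta=o(1)$, we get $\|F'\|\le CH_j\delta^2$. For $y\in\M$ with
$|y-y_i|\le3\delta$, the switching error is then at most
$|F(y_i)|+3\delta\|F'\|+|R(y)|\le CH_j\delta^3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:coef}]
For a path started at $y_k$ let $\xi=(Y_{t_0}-y_k)/\delta$. In terms of means
over the $p$ paths,
\[
 \bar b_k=Q_k\bar\xi/\delta,\qquad
 \bar a_k=Q_k\big(\overline{\xi\xi^T}-\bar\xi\,\bar\xi^T\big)Q_k .
\]
We have $\E\xi=\delta^{-1}\E\int_0^{t_0}b(Y_t)\,dt=\delta b(y_k)+O(\delta^2)$,
and $\E\xi\xi^T=a(y_k)+O(\delta)$ by \eqref{e:path}. Since
$\|\xi\|_r\le C\sqrt r$, inequality \eqref{e:bern} applies to both $\xi$ and
$\xi\xi^T$. Take $u=\tau^2+\ln(4|\Gamma|)$, so that $u/p\le C\delta^4\ell\le1$.
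With probability at least $1-e^{-\tau^2}$, all $2|\Gamma|$ means are within
$C\delta^2\sqrt\ell$ of their expectations. This gives \eqref{e:coef}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:chain}]
Let $\pi_j$ be the image of $\mathcal N(0,h\bar a_j/2)$ under
$z\mapsto(W(z),j)$. From any state that selects $j$, the vector $X_h$ is
Gaussian with bounded mean and covariance $h\bar a_j$. So the law of the next
state dominates a fixed positive multiple of $\pi_j$. The points $\Phi_j(y_n)$,
$n\sim j$, are distinct and have norm at most $2\delta$. Each $n\sim j$ is
therefore selected on a nonempty open subset of chart $j$, and this subset has
positive $\pi_j$-measure. Fix $k\in\Gamma$. The graph is connected and has
loops, so the law after $|\Gamma|$ steps dominates a fixed positive multiple of
$\pi_k$, whatever the initial state. This is Doeblin's condition: the
$|\Gamma|$-step kernel is a strict contraction in total variation, and $\mu$
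exists and is unique.

Next consider a step from any state $(x,i)$, and let $y=G(x,i)$. Apply Lemma
\ref{l:net} to $\Pi_ix=x+o(\delta)$ and project by $Q_i$. As $j$ minimizes
$|x-\Phi_i(y_j)|$, we get $e(x-\Phi_i(y_j))\le\frac34e(x)+o(1)$. By
\eqref{e:good} and \eqref{e:geom},
\[
 X_0=Q_j(y-y_j)+o(\delta)=Q_i(y-y_j)+o(\delta)=x-\Phi_i(y_j)+o(\delta).
\]
Call the step quiet if $\sup_{t\le h}|\bar a_j^{1/2}B_t|\le\delta/60$. Since
$|\bar b_j|h=o(\delta)$, a quiet step has $e(X_t)\le\frac34e(x)+\frac1{50}$ for
all $t\le h$. Initially $e(x)\le1$, and $W$ does not increase $e$. So throughout
the last of four consecutive quiet steps,
\[
 e(X_t)\le(3/4)^4+4/50<0.4 .
\]
Apply the Brownian maximal inequality along each eigenvector of $\bar a_j$. It
shows that a step fails to be quiet with probability at most
$2d\exp(-c\delta^2/(h\tr\bar a_j))$, with $c>0$ absolute. Since
$\tr\bar a_j\le2\max\tr a$, this is at most $2d\delta^3$ if we take
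$\kappa_0=c/6$. In the stationary chain the fourth step has the same law as the
first, so $\P[E]\le8d\delta^3$.
\end{proof}

\section{Examples}\label{s:ex}

These examples are not used in the proof. They explain where we depart from
the text of \cite{CM}.

\subsection{A time step that is too long}\label{x:step}
Take $h=\delta/\ell$, good landmarks, and coefficients satisfying
\eqref{e:coef}. Since $h/\delta^2\to\infty$, we have $|X_U|/\delta\to\infty$ in
probability. Hence $\wh q$ gives mass $1-o(1)$ to shells of width $o(\delta)$ at
the rims of the charts. The images of these shells in $\M$ have total volume
$o(1)$, and $q$ is bounded. The left side of \eqref{e:main} therefore tends
to $2$.

\subsection{A stray landmark}\label{x:land}
Let $Y_t$ be Brownian motion on the unit circle, fix $m$ and a small $\delta$,
and let $y_k=(1,0)$. With a positive probability that does not depend on $p$,
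one point of $L_k$ is within $\delta$ of $(-1,0)$ and all the others are within
$3\delta$ of $y_k$. The fitted line then makes an angle $O(\delta)$ with the
horizontal axis. So $\Phi_k(\M)$ extends only $O(\delta^2)$ to one side of $0$,
and $G$ is undefined on almost half of the chart. At fixed $\delta$ and $m$, no
choice of $p$ brings the probability of success arbitrarily close to $1$.

\subsection{The Poisson equation with bounded data}
The proof in \cite{CM} uses the estimate $\|\psi\|_{C^2}\le C\|\phi\|_\infty$
for the solution of $\L\psi=\phi-q(\phi)$. This fails already on the flat
two-dimensional torus. Near the origin, $x_1x_2\ln|x|$ has the bounded Laplacian
$4x_1x_2/|x|^2$ and an unbounded mixed derivative. Cutting it off and
mollifying gives smooth counterexamples. The cutoff at time $s$ avoids this
estimate. It costs a factor $\ell$ in $\|\psi\|_{C^2}$, which in
\eqref{e:compare} multiplies only the $O(\delta)$ error of the diffusion matrix.

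\section{Discussion}\label{s:disc}

The simplification comes from starting the chain in equilibrium. The equality
in law of $Z_0$ and $Z_1$ replaces the martingale limit and the ergodic theorem
for an enlarged chain \cite[Lemma 4.3]{CM}. The explicit function $\psi$
replaces the Poisson equation and the Fredholm alternative. Doeblin's
condition replaces the randomized chart selection and the two compactness
arguments of \cite[Lemma 4.2]{CM}. The switching map and the wall are not
turned into drift and diffusion terms, as they are in
\cite[Lemmata 4.5 and 4.6]{CM}: the first contributes one boundary term, and
the second one rare event.

Lemmata \ref{l:net} and \ref{l:land} also settle two matters that \cite{CM}
passes over. The net point nearest to the current position need not be a
neighbor of the current chart, so one switch may leave the state farther than
$\delta$ from the new center. This is why we follow four steps. And with
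a fixed number of landmarks, one cannot expect all of the roughly $\delta^{-d}$
least squares problems to be uniformly well conditioned. This is why we use the
weights $H_j$. We have not tried to optimize $\kappa_0$ or the exponent $1/4$.

\end{document}
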